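\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\thm}[1]{\par\vspace{2mm}{\bf Theorem #1.}}
\newcommand{\prf}{\par\vspace{2mm}{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\par\vspace{2mm}}

\begin{document}

\begin{center}
{\bf\large Explicit Integration of the Generalized Kovalevskaya Top\\ in Any Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

The Kovalevskaya top [1] remains integrable when a second constant field is added [2--4], and it belongs to a series of integrable tops in $\mathbb R^n$ found by Reyman and Semenov-Tian-Shansky [3, 4]. For two fields, explicit solutions were obtained on four-dimensional invariant manifolds. On the manifold $N$ of [5], Kharlamov and Savushkin [6] reduced the motion to two independent elliptic equations and expressed all phase variables through the separated ones. Another manifold was treated in [7]. The theta-function formulas of [4] concern one field, and the review in [8] lists the general motion in two fields as not reduced to quadratures.

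We extend the theorem of [6] to the $n$-dimensional top in $n-1$ fields, which has $n(n-1)/2$ degrees of freedom, and then remove the restriction to an invariant manifold. Both steps use one rational change of variables. It turns the equations of motion into
$$
(Y^{-1}Y')'=2(Y-Y^{-1}A^2),\qquad Y=Y^T>0,
$$
where $A$ is the diagonal matrix of field intensities, and it has an explicit inverse (Theorems 1--3). Diagonal matrices $Y$ give a manifold of dimension $2(n-1)$ on which the motion splits into $n-1$ independent elliptic equations; for $n=3$ this is $N$ (Theorems 4 and 5). For distinct intensities, arbitrary $Y$ give a closed formula in theta functions for all motions outside a proper algebraic subset of the phase space (Theorem 6). Theorem 7 covers every remaining motion, in a less explicit form.

The change of variables is a concrete realization of Hitchin's correspondence between orthogonal and symplectic Higgs bundles [9, Section 4]. In particular, the idea of inverting it by means of normalized null vectors comes from [9]. The last two proofs use the standard technique of Baker--Akhiezer functions [10] and the factorization method of [11].

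\vspace{2mm}

Put $q=n-1\geqslant1$. The top is a rigid body with principal axes ${\bf e}_1,\dots,{\bf e}_n$ and energy
$$
H=\frac12\sum_{i<j\leqslant q}\omega_{ij}^2+\sum_{i\leqslant q}\omega_{in}^2-\sum_{i\leqslant q}({\bf e}_i,{\bs\alpha}_i),\qquad \omega_{ij}=({\bf e}_i,\dot{\bf e}_j).
$$
The vectors ${\bs\alpha}_i$ are fixed in space and, until Theorem 7, linearly independent. For $n=3$ this is the system of [6]. By the singular value decomposition (compare [6, Theorem 1]), the axes ${\bf e}_1,\dots,{\bf e}_q$ and the fixed frame $\epsilon_1,\dots,\epsilon_n$ can be chosen so that ${\bs\alpha}_i=a_i\epsilon_i$ with $a_i>0$. We also write $\epsilon_i$ for the standard basis of $\mathbb R^q$. Introduce the matrices
$$
E=({\bf e}_1,\dots,{\bf e}_q),\qquad J=(\epsilon_1,\dots,\epsilon_q),\qquad A=\diag(a_1,\dots,a_q),
$$
the first two of size $n\times q$. Let $\sqrt2X\in so(n)$ be the angular momentum in the fixed frame, and let the prime denote $d/d\tau$, where $\tau=t/\sqrt2$. The equations of motion are
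\begin{gather}
E'=XE-EZ,\quad X'=JAE^T-EAJ^T,\quad Z'=AJ^TE-E^TJA,\label{eq}\\
Z+E^TXE=0.\label{con}
\end{gather}
The left side $\Lambda$ of \eqref{con} satisfies $\Lambda'=[Z,\Lambda]$. For $n=3$ it is constant, and its nonzero values correspond to the gyrostat. System \eqref{eq} has the Lax form $\cL'=[\cL,\cM]$ of [3], where
$$
\cL=\begin{pmatrix}X&zE+JA\\ E^T+z^{-1}AJ^T&Z\end{pmatrix},\qquad
\cM=\begin{pmatrix}0&zE\\ E^T&0\end{pmatrix}.
$$

Let $\cI=\diag(1_n,-z1_q)$. The matrix $\cI\cL$ is skew-symmetric, of order $2q+1$, and linear in $z$. Its adjugate is $vv^T$, where $v=(x(z),y(z))$ is the vector of signed principal Pfaffians; thus $\cL v=0$ and $\deg v\leqslant q$. The leading coefficient of $\cI\cL v=0$ shows that $\deg y\leqslant q-1$. Evaluating at $z=0$, we can fix the sign of $v$ so that $x(0)=(\det A)\epsilon_n$. Hence $u(z)=z^{-1}J^Tx(z)$ is also a polynomial of degree at most $q-1$.

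Call a point {\it regular} if the coefficients of $u$ form a basis of $\mathbb R^q$ and so do those of $y$. We shall see in Theorem 4 that regular points exist, so their complement is a proper algebraic subset. At a regular point the identity $y(z)=Wu(z)$ defines an invertible matrix $W$, rational in the phase variables.

\thm1 {\it At a regular point, $W$ is the only invertible matrix such that}
\begin{equation}\label{W}
X=JW^TE^T-EWJ^T,\qquad Z=W^{-T}A-AW^{-1}.
\end{equation}

\prf The coefficients of $x$ form a basis of $\mathbb R^n$, so $U^Tx(z)=-Ay(z)$ for some $n\times q$ matrix $U$. The first block row of $\cL v=0$ gives $X=JU^T-EWJ^T$. Since $X$ is skew-symmetric, $J(U-EW)^T+(U-EW)J^T=0$, that is, $U=EW+JR$ with $R$ skew-symmetric. The second block row, multiplied by $W^T$, becomes
$$
(R_0+zR)u(z)=0,\qquad R_0=W^TZW+W^TA-AW=-R_0^T.
$$
Writing this at $z$ and at $\tilde z$, we get $(z-\tilde z)u(\tilde z)^TRu(z)=0$. The values of $u$ span $\mathbb R^q$, so $R=0$ and then $R_0=0$. This proves \eqref{W}.

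Relations \eqref{W} are equivalent to the factorization
$$
\cL=\cT\cS,\qquad
\cT=\begin{pmatrix}J&zEW\\ W^{-T}&-A\end{pmatrix},\qquad
\cS=\begin{pmatrix}W^TE^T&A\\ -z^{-1}J^T&W^{-1}\end{pmatrix}.
$$
As $\cT$ is injective for small $z$, they imply $\cS v=0$. The second block row of this equation is $y=Wu$, which proves uniqueness. \eop

The new variables are the $q\times q$ matrices
\begin{equation}\label{YP}
Y=W^TW,\qquad P=J^TEW+W^{-1}A.
\end{equation}

\thm2 {\it A representation \eqref{W} valid at one instant persists at nearby instants, and
\begin{equation}\label{red}
Y'=YP+P^TY,\qquad P'=Y-Y^{-1}A^2.
\end{equation}
Condition \eqref{con} is equivalent to $YP=P^TY$. Hence, for the top, $P=\frac12Y^{-1}Y'$ and $(Y^{-1}Y')'=2(Y-Y^{-1}A^2)$.}

\prf Define $X,Z$ by \eqref{W} and solve the system
$$
E'=XE-EZ,\qquad W'=WJ^TEW+W^{-T}AW.
$$
It preserves $E^TE=1$ and gives
$$
(EW)'=EA+JY,\qquad (W^{-1})'=-J^TE-Y^{-1}A.
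$$
Differentiating \eqref{W} with these formulas, we recover \eqref{eq}, so this solution is the given motion. Differentiating $Y=(EW)^T(EW)$ and $P$, we get \eqref{red}. Finally, \eqref{W} implies
\begin{equation}\label{gyr}
W^T(Z+E^TXE)W=P^TY-YP,
\end{equation}
which proves the remaining assertions. \eop

To invert \eqref{YP}, we interchange the factors of $\cL$:
$$
\hL=\cS\cT=\begin{pmatrix}P^T&zY-A^2\\ Y^{-1}-z^{-1}&-P\end{pmatrix},\qquad D(z)=(-z)^q\det\hL.
$$
The polynomial $D$ is monic of degree $2q$, and $D(0)=(\det A)^2$. Suppose that its roots $z_1,\dots,z_{2q}$ are simple, and put $d_k=\frac{dD}{dz}(z_k)$. Call a system of vectors $\xi_k=(\varphi_k,\psi_k)\in\mathbb C^q\times\mathbb C^q$ {\it admissible} if
\begin{equation}\label{adm}
\hL(z_k)\xi_k=0,\qquad z_k^{-1}\varphi_k^T\varphi_k-z_k\psi_k^TY\psi_k=d_k,
\end{equation}
and conjugate roots carry conjugate vectors. In particular, real roots carry real vectors. Using the rows $\pi_k=(1,z_k,\dots,z_k^{q-1})$ and $\delta=(1/\det A,0,\dots,0)$, form the real $q\times q$ matrices
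$$
B=\sum_k\frac{\psi_k\pi_k}{d_k},\qquad C=\sum_k\frac{\varphi_k\pi_k}{d_k},\qquad C_0=\sum_k\frac{\varphi_k\pi_k}{z_kd_k}.
$$

\thm3 {\it Let $Y=Y^T>0$ and $P$ be real, and let $D$ have simple roots. The real solutions $(E,W)$ of \eqref{YP} with $E^TE=1$ are exactly the pairs
\begin{equation}\label{inv}
W^T=CB^{-1}A^{-1},\qquad E=-\begin{pmatrix}C_0\\ \delta\end{pmatrix}B^{-1}W^{-1}
\end{equation}
obtained from admissible systems. The corresponding points \eqref{W} are regular, and the map $(E,W)\mapsto(Y,P)$ is a local diffeomorphism at each of these pairs.}

\prf Take an admissible system. The first condition in \eqref{adm} reads
\begin{equation}\label{null}
Y^{-1}\varphi_k=z_k^{-1}\varphi_k+P\psi_k,\qquad A^2\psi_k=P^T\varphi_k+z_kY\psi_k.
\end{equation}
Therefore
\begin{equation}\label{orth}
\varphi_l^TY^{-1}\varphi_k-\psi_l^TA^2\psi_k=z_l\Bigl(\frac{\varphi_l^T\varphi_k}{z_lz_k}-\psi_l^TY\psi_k\Bigr).
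\end{equation}
The left side and the bracket are symmetric in $k,l$. So both sides vanish for $k\ne l$, while for $k=l$ they equal $d_k$. In particular, the $\xi_k$ form a basis. The sum $\sum_kz_k^m/d_k$ is zero for $0\leqslant m\leqslant2q-2$ and equals $-1/D(0)$ for $m=-1$. Hence
$$
C^TY^{-1}C=B^TA^2B,\qquad C_0^TC_0+\delta^T\delta=B^TYB.
$$
If $Bc=0$ for a real vector $c$, the first identity gives $Cc=0$. Then $\sum_k\xi_k(\pi_kc)/d_k=0$, so all $\pi_kc$ vanish and $c=0$. Thus $B$ and $C$ are invertible. For the pair \eqref{inv}, the two identities say that $W^TW=Y$ and $E^TE=1$. By \eqref{null},
$$
P=(Y^{-1}C-C_0)B^{-1}=W^{-1}A+J^TEW.
$$

Conversely, let $(E,W)$ be a real solution and define $X,Z$ by \eqref{W}. Taking the trace of $vv^T\cI=(-z)^q\operatorname{adj}(\cT\cS)$, we get $v^T\cI v=D$. So $v(z_k)\ne0$, the root being simple. Further,
$$
\cT^T\cI=z\begin{pmatrix}0&-1\\1&0\end{pmatrix}\cS,\qquad
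\cT^T\cI\cT=z\Sigma,\qquad
\Sigma=\begin{pmatrix}z^{-1}-Y^{-1}&P\\ P^T&zY-A^2\end{pmatrix}.
$$
Since $\cS v=0$, the vector $v$ is $\cI$-orthogonal to the columns of $\cT$, whence
$$
\cI^{-1}=\cT(z\Sigma)^{-1}\cT^T+vv^T/D.
$$
At a simple zero of its determinant, the symmetric matrix $\Sigma$ has a one-dimensional kernel $\mathbb C\xi$, the number $\xi^T\frac{d\Sigma}{dz}\xi$ is nonzero, and the residue of $\Sigma^{-1}$ is $\xi\xi^T$ divided by this number. The second condition in \eqref{adm} says that $z_k\xi_k^T\frac{d\Sigma}{dz}\xi_k=-d_k$. Thus \eqref{adm} determines a complex vector $\xi_k$ up to sign, and taking residues in the formula for $\cI^{-1}$ gives $\cT\xi_k\xi_k^T\cT^T=vv^T$ at $z_k$. Choose the sign so that $\cT\xi_k=v(z_k)$, that is,
$$
x(z_k)=J\varphi_k+z_kEW\psi_k,\qquad y(z_k)=W^{-T}\varphi_k-A\psi_k.
$$
This system is admissible because $v$ and $\cT$ have real coefficients. By the degree bounds and the value of $x(0)$,
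$$
\sum_k\frac{y(z_k)\pi_k}{d_k}=0,\qquad \sum_k\frac{x(z_k)\pi_k}{z_kd_k}=-\epsilon_n\delta .
$$
These two relations are \eqref{inv}.

As the $\xi_k$ form a basis, the vectors $y(z_k)$ span $\mathbb C^q$. Together with $y=Wu$, this proves regularity. The system $\xi_k$ just chosen depends continuously on $(E,W)$, and by \eqref{adm} it is locally an analytic function of $(Y,P)$. So \eqref{inv} is a local analytic inverse of \eqref{YP}. \eop

Let $N_n$ be the set of phase points that admit a representation \eqref{W} with diagonal matrices $Y=\diag(s_i^2)$ and $P=\diag(p_i)$. On $N_n$ put
$$
h_i=\tfrac12(s_i^2+a_i^2s_i^{-2}-p_i^2),\qquad \Phi_i(z)=z^2-2h_iz+a_i^2,\qquad \Pi_i=\prod_{j\ne i}\Phi_j.
$$
Then $D=\Phi_1\cdots\Phi_q$. Denote by $N_n^\circ$ the part of $N_n$ where $D$ has simple roots, and by $z_i^\pm$ the roots of $\Phi_i$, with $z_i^-<z_i^+$ if they are real.

\thm4 {\it The set $N_n^\circ$ is a nonempty manifold of dimension $2(n-1)$ consisting of regular points. A trajectory starting in it stays in it except at isolated instants. The $h_i$ are first integrals on it, $H=h_1+\dots+h_q$, and the equations of motion separate:
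\begin{equation}\label{sep}
2\Bigl(\frac{ds_i}{dt}\Bigr)^2=s_i^4-2h_is_i^2+a_i^2,\qquad i=1,\dots,n-1.
\end{equation}
The phase variables are given by \eqref{inv} and \eqref{W}, where the root $z_i^\pm$ carries the vectors
\begin{equation}\label{ell}
\psi=\frac{\gamma_i^\pm}{s_i}\sqrt{s_i^2-z_i^\pm}\;\epsilon_i,\qquad
\varphi=-\gamma_i^\pm z_i^\pm\sqrt{s_i^2-z_i^\mp}\;\epsilon_i,\qquad
(\gamma_i^\pm)^2=\frac{\Pi_i(z_i^\pm)}{z_i^\pm},
\end{equation}
and the product of the two radicals is $s_i'$. Thus they are rational in the Jacobi functions of $n-1$ moduli.

Real constants $h_i$ for which $D$ has simple roots are attained on $N_n^\circ$ if and only if $h_i>-a_i$ and $\Pi_i(z_i^+)\Pi_i(z_i^-)>0$ for every $i$.}

\prf Diagonal pairs are invariant under \eqref{red}, which becomes $s_i'=s_ip_i$, $p_i'=s_i^2-a_i^2s_i^{-2}$. This gives $h_i'=0$ and \eqref{sep}. The constant term of the identity $\tr\cL^2=\tr\hL^2$ gives $H=\sum h_i$. Substitution, with $z_i^+z_i^-=a_i^2$ and $\frac{dD}{dz}(z_i^\pm)=(z_i^\pm-z_i^\mp)\Pi_i(z_i^\pm)$, shows that the vectors \eqref{ell} satisfy \eqref{adm}. The function $s_i$ and the two radicals are constant multiples of sn, cn, dn of the argument $(z_i^+)^{1/2}(\tau-\tau_i)$, $\tau_i\in\mathbb C$, with squared modulus $z_i^-/z_i^+$.

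By Theorem 3, a diagonal pair comes from a real phase point if and only if the vectors \eqref{ell} are real at every real root. At a real root $z=z_i^\pm$ this means
$$
z\Pi_i(z)(s_i^2-z_i^+)\geqslant0,\qquad z\Pi_i(z)(s_i^2-z_i^-)\geqslant0.
$$
At the least real root of $D$ we have $\Pi_i>0$, so this root cannot be negative. Hence $h_i>-a_i$ for all $i$. For positive roots, the inequalities hold exactly when either both $\Pi_i(z_i^\pm)$ are positive and $s_i^2\geqslant z_i^+$, or both are negative and $s_i^2\leqslant z_i^-$. Nonreal roots impose no restriction on $s_i$, and for them $\Pi_i(z_i^+)\Pi_i(z_i^-)>0$ automatically. In all these cases $p_i^2=\Phi_i(s_i^2)/s_i^2\geqslant0$. This proves the criterion.

Any distinct $h_i\in(-a_i,a_i)$ satisfy it, so $N_n^\circ$ is nonempty. By Theorem 3 it consists of regular points and has local coordinates $(s_i^2,p_i)$. Along a trajectory, regularity can fail only at isolated instants, and $Y,P$ are meromorphic in $\tau$. They therefore remain diagonal. \eop

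The last condition of the theorem has a simple meaning: the endpoints of each real segment $[z_i^-,z_i^+]$ must alternate with the endpoints of an even number of the other segments.

We now compare $N_3$ with the manifold $N$. Write $a=a_1$, $b=a_2$, and let $\alpha_j,\beta_j,\omega_j$ be the components of ${\bs\alpha}_1$, ${\bs\alpha}_2$ and the angular velocity in the moving frame. With
$$
x_*=(\alpha_1-\beta_2)+{\rm i}(\alpha_2+\beta_1),\qquad z_*=\alpha_3+{\rm i}\beta_3,\qquad w_*=\omega_1+{\rm i}\omega_2,
$$
the equations of $N$ in the domain $x_*\ne0$ are, by [6, Theorem 2],
\begin{equation}\label{KS}
|x_*|^2\omega_3=2\operatorname{Re}(\bar x_*z_*w_*),\qquad \operatorname{Im}\bigl[\bar x_*^2(w_*^2+x_*)\bigr]=0.
\end{equation}

\thm5 {\it In the domain $\alpha_3\beta_3(\alpha_2+\beta_1)\ne0$ the sets $N_3$ and $N$ coincide.}

\prf The matrix $Y$ is diagonal if and only if $W=\Theta\diag(s_1,s_2)$, where $\Theta$ is the rotation through some angle $\vartheta$. Let $c_{ij}$ be the components of $\epsilon_i$ in the frame formed by the columns of $E\Theta$ and ${\bf e}_3$. Then $P$ is diagonal if and only if, for some $\mu$,
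$$
c_{21}=a\mu,\qquad c_{12}=-b\mu,\qquad \mu s_1s_2=\sin\vartheta.
$$
The first two equations are solvable for $\mu$ exactly when $\chi=x_*e^{-{\rm i}\vartheta}$ is real. In that case $\chi=ac_{11}-bc_{22}$, the orthogonality of $\epsilon_1,\epsilon_2$ gives $c_{13}c_{23}=-\mu\chi$, and the first formula in \eqref{W} reads
$$
\sqrt2\,w_*=e^{{\rm i}\vartheta}(s_2c_{23}-{\rm i}s_1c_{13}),\qquad \omega_3=-\sqrt2\,\mu(bs_1+as_2).
$$
With this $w_*$, equations \eqref{KS} become
$$
\chi^2\bigl[\omega_3+\sqrt2\,\mu(bs_1+as_2)\bigr]=0,\qquad \chi^3(\mu s_1s_2-\sin\vartheta)=0.
$$
So they hold on $N_3$. Conversely, given \eqref{KS}, put $\vartheta=\arg x_*$ and define real $s_1,s_2$ by the formula for $w_*$. The last two equations show that $s_1s_2\ne0$, that $P$ is diagonal, and that the first formula in \eqref{W} holds. The second follows from \eqref{gyr} and \eqref{con}. \eop

We turn to the general motion of the top, assuming the $a_i$ distinct. Equations \eqref{red} are equivalent to $\hL'=[\hL,\widehat\cM]$, where $\widehat\cM=\left(\begin{smallmatrix}0&zY\\ Y^{-1}&0\end{smallmatrix}\right)$. So the linear system
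\begin{equation}\label{lin}
\varphi'=-zY\psi,\qquad \psi'=-Y^{-1}\varphi
\end{equation}
carries eigenvectors of $\hL$ to eigenvectors. By \eqref{null} it also preserves the normalization \eqref{adm}, and hence governs the evolution of an admissible system. By \eqref{orth}, the vectors $(\varphi_k/z_k,\psi_k)$ form an orthogonal basis for the form $\diag(1,-Y)$, with squares $d_k/z_k$. Consequently
\begin{equation}\label{rec}
Y^{-1}=-\sum_k\frac{z_k\psi_k\psi_k^T}{d_k},\qquad \varphi_k=-Y\psi_k',
\end{equation}
and it suffices to find the $\psi_k(\tau)$.

Call a regular point {\it generic} if $D$ has simple roots, the matrix $\mathcal H=\frac12(Y+Y^{-1}A^2-P^2)$ has simple eigenvalues $h_j$, and the curve
$$
\Gamma_0=\{(z,\nu):\ z\ne0,\ \det(\nu-\hL(z))=0\}
$$
is smooth and connected. Let $\Gamma$ be its smooth compactification and $g$ its genus. We need the behaviour of the eigenvectors at the added points. Put $z=\lambda^2$.

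In the variables $(\varphi/\lambda,\psi)$ the matrix $\lambda\hL$ is holomorphic at $\lambda=0$ and has simple eigenvalues $\pm a_j$ there. So over $z=0$ there are $q$ points $O_j$, with local parameter $\lambda$, at which
\begin{equation}\label{zero}
\nu=a_j\lambda^{-1}+O(1),\qquad \psi=\epsilon_j+O(\lambda),\qquad \varphi=-\lambda a_j\epsilon_j+O(\lambda^2).
\end{equation}
For large $z$ we eliminate $\varphi=Y(1-Y/z)^{-1}(\nu+P)\psi$ and use $P^TY=YP$ to get
$$
\bigl[(\nu-P)(1-Y/z)^{-1}(\nu+P)-z+Y^{-1}A^2\bigr]\psi=0.
$$
After the substitution $\nu=\lambda\sqrt{1-2h/z}$, the bracket is holomorphic in $(h,\lambda^{-1})$ and equals $2(\mathcal H-h)$ at $\lambda=\infty$. So over $z=\infty$ there are $q$ points $\infty_j$, with local parameter $\lambda^{-1}$, at which
\begin{equation}\label{inf}
\nu=\lambda-h_j\lambda^{-1}+O(\lambda^{-2}),\qquad \psi=\eta_j+O(\lambda^{-1}),\qquad \varphi=\lambda Y\eta_j+O(1).
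\end{equation}
Here the $\eta_j$ form an eigenbasis of $\mathcal H$.

Fix a canonical basis of cycles on $\Gamma$, and let $\theta$ be the Riemann theta function, with unit $a$-periods. Let $\mathcal A_i$ be the Abel map based at $O_i$. Let $\Omega$ be the differential with zero $a$-periods and poles only at the $\infty_j$, where $\Omega-d\nu$ is regular. Denote the vector of its $b$-periods by $2\pi{\rm i}V$.

At $\tau=0$ choose a meromorphic eigenvector $\xi(Q)=(\varphi(Q),\psi(Q))$ of $\hL$. Scale it by a meromorphic function so that $\psi$ is finite and nonzero at all $O_j$ and $\infty_j$, and so that $\xi(Q_k)=\xi_k(0)$ at $Q_k=(z_k,0)$. Let $\cD_0$ be the least divisor on $\Gamma_0$ such that $(f)+\cD_0\geqslant0$ on $\Gamma_0$ for all components $f$ of $\xi$, and put $\cD=\cD_0-\sum O_j$. An upper index will denote a component of $\psi$.

\thm6 {\it Let the $a_i$ be distinct. All phase points outside a proper algebraic subset are generic. For a generic initial point, $g=q^2-q+1$ and $\deg\cD=g-1$. If $c\in\mathbb C^g$ represents the difference between $\cD$ and the Riemann divisor class, then $\theta(c)\ne0$ and
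\begin{equation}\label{theta}
\psi_k^i(\tau)=c_k^i\,\frac{\theta(c+\tau V-\mathcal A_i(Q_k))}{\theta(c+\tau V)}\exp\Bigl(-\tau\int_{O_i}^{Q_k}\Omega\Bigr),\qquad
c_k^i=\lim_{Q\to Q_k}\frac{\theta(c)\,\psi^i(Q)}{\theta(c-\mathcal A_i(Q))},
\end{equation}
with the same path in $\mathcal A_i$ and in the integral. Formulas \eqref{theta}, \eqref{rec}, \eqref{inv} and \eqref{W} give all phase variables as functions of time.}

\prf By \eqref{zero} and \eqref{inf}, the discriminant of $\det(\nu-\hL)$ with respect to $\nu$ has poles of orders $q(2q-1)$ at $z=0$ and $q$ at $z=\infty$. It therefore has $2q^2$ zeros. The Riemann--Hurwitz formula gives $2g-2=-4q+2q^2+2q$.

The $\mathbb C[z,z^{-1}]$-module generated by the components of $\xi$ is stable under multiplication by $\nu$. It is thus a fractional ideal of the coordinate ring of the smooth curve $\Gamma_0$, and consists of all $f$ with $(f)+\cD_0\geqslant0$ on $\Gamma_0$. Its rank is $2q$, so each such $f$ is uniquely of the form $\rho(z)\varphi+\sigma(z)\psi$ with rows of Laurent polynomials $\rho,\sigma$.

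In \eqref{zero} and \eqref{inf} the leading vectors of $\varphi$, as well as those of $\psi$, form bases, and their orders in $\lambda$ have opposite parities. Hence, for $m\geqslant0$, the inequality $(f)+\cD+2m\sum\infty_j\geqslant0$ holds if and only if $\rho$ and $\sigma/z$ are polynomials of degree less than $m$. Such $f$ form a space of dimension $2qm$. For large $m$, the Riemann--Roch theorem gives $\deg\cD=g-1$. The case $m=0$ shows that $\cD$ is not equivalent to an effective divisor. By Riemann's theorem [10], $\theta(c)\ne0$, and the zero divisor of $\theta(c-\mathcal A_i(Q))$ is the unique effective divisor equivalent to $\cD+O_i$. This divisor is $\cD_i=(\psi^i)+\cD+O_i$.

For small $\tau$, let $\xi(Q,\tau)$ solve \eqref{lin} with initial value $\xi(Q)$. On $\Gamma_0$ its poles remain bounded by $\cD_0$. In the variables $(\varphi/\lambda,\psi)$ the matrix $\widehat\cM$ vanishes at $\lambda=0$, so $\psi(O_j,\tau)=\psi(O_j)$. In the same variables $\hL-\widehat\cM$ is holomorphic at $\lambda=\infty$, and $(e^{\nu\tau}\xi)'=(\hL-\widehat\cM)e^{\nu\tau}\xi$. So $e^{\nu\tau}\psi$ is holomorphic at the $\infty_j$. It follows that
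$$
\frac{\psi^i(Q,\tau)}{\psi^i(Q)}\cdot\frac{\theta(c-\mathcal A_i(Q))}{\theta(c+\tau V-\mathcal A_i(Q))}\exp\Bigl(\tau\int_{O_i}^Q\Omega\Bigr)
$$
is a single-valued meromorphic function on $\Gamma$. Its poles are bounded by the zero divisor of $\theta(c+\tau V-\mathcal A_i(Q))$, which is nonspecial of degree $g$. The function is therefore constant, and its value at $O_i$ is $\theta(c)/\theta(c+\tau V)$. This proves \eqref{theta}. The resulting formulas for $E$ and $X$ are meromorphic in $\tau$, so they hold for all real $\tau$, with at most removable singularities.

It remains to prove the first assertion. Genericity is a constructible condition on the complexified phase space, which is irreducible. So it is enough to verify it on a nonempty open set of real points. Choose distinct $h_i\in(-a_i,a_i)$ such that no three of the curves $\nu^2=\Phi_i(z)/z$ have a common point. These curves are smooth and connected, and any two meet transversally at two points. Their union is the curve $\Gamma_0$ of the diagonal pair with arbitrary $s_i>0$ and $p_i=\sqrt{\Phi_i(s_i^2)}/s_i$.

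Replace $P$ by $P+\kappa Y^{-1}S$, where $S$ has zeros on the diagonal and ones elsewhere. Then $YP$ remains symmetric. The $i$th $2\times2$ block of the unperturbed $\hL$ has left and right eigenvectors $(s_i^{-2}-z^{-1},\,\nu-p_i)$ and $(\nu+p_i,\,s_i^{-2}-z^{-1})^T$. At a common point of the $i$th and $j$th curves, the element of the perturbation between the $i$th left and the $j$th right eigenvector is
$$
\kappa\,\frac{(z-s_i^2)(\nu+p_j)-(z-s_j^2)(\nu-p_i)}{zs_i^2s_j^2}.
$$
The numerator is analytic in $s_i,s_j$ and is unbounded as $s_i\to0$ when $s_j^2\ne z$. So we can fix $s_1,\dots,s_q$ making all these numerators nonzero.

Taking a Schur complement now brings the local equation of the perturbed curve to the form $f_if_j=\kappa^2f$. Here $f_i,f_j$ are local coordinates, $f$ does not vanish, and all three are analytic in $\kappa$. For small $\kappa\ne0$ this curve is smooth and joins the two branches. Elsewhere smoothness persists, because \eqref{zero} and \eqref{inf} are locally uniform in $(Y,P)$. Thus $\Gamma_0$ is smooth and connected for this pair and for all nearby pairs with $YP$ symmetric. The eigenvalues of $\mathcal H$ stay simple, and the roots of $D$ stay simple and nonreal. By Theorem 3, these pairs come from a nonempty open set of real phase points. \eop

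For the motions not covered by Theorems 4 and 6 we have no closed formula. They can, however, be found by solving a finite linear system.

\thm7 {\it Let $a_i\geqslant0$ be arbitrary. Take any real solution of \eqref{eq}, with or without condition \eqref{con}. The entries of $E,X,Z$ are rational functions of $\tau$, of exponentials $e^{c\tau}$, and of theta functions and their derivatives with arguments linear in $\tau$. The theta functions are those of the normalized components of the curve $\det(\nu-\cL(z))=0$.}

\prf Let $\cL_0$ be the initial value of $\cL$, and let $\Psi'=-\cM\Psi$ with $\Psi=1$ at $\tau=0$. Then $\cL\Psi=\Psi\cL_0$, and $\Xi=\Psi e^{\tau\cL_0}$ satisfies $\Xi'=(\cL-\cM)\Xi$. So $\Psi$ is entire in $z$ and block lower unitriangular at $z=0$, while $\Xi$ is holomorphic at $z=\infty$ and block upper triangular there. Both are invertible. These holomorphy and triangularity properties determine $\Psi$: if $\widetilde\Psi$ also has them, then $\widetilde\Psi\Psi^{-1}$ is constant by Liouville's theorem, and the two triangular forms force it to be $1$.

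For $z<0$ the matrix $\cL_0$ is skew-adjoint with respect to the positive form $\cI$. Hence it is diagonalizable for generic $z$. Let $\widetilde\Gamma$ be the disjoint union of the normalized components, each repeated according to its multiplicity. There is a meromorphic eigenvector $\zeta$ on $\widetilde\Gamma$ whose values over a generic $z$ form a basis. If the rows $\zeta^*$ form the dual basis and $f=\Psi\zeta$, then
\begin{equation}\label{trace}
\Psi=\sum_{z(Q)=z}f(Q)\zeta^*(Q),\qquad \Xi=\sum_{z(Q)=z}e^{\nu(Q)\tau}f(Q)\zeta^*(Q).
\end{equation}

The components of $f$ are meromorphic over finite $z$, and become meromorphic over $z=\infty$ after multiplication by $e^{\nu\tau}$. Their poles are bounded by a fixed divisor $\mathcal E$, which we take of large degree on every component. By the Riemann--Roch theorem, the functions with these properties form a space $\mathcal B_\tau$ whose dimension does not depend on $\tau$.

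On each component choose a basis of $\mathcal B_0$ consisting of functions $\rho$ for which $(\rho)+\mathcal E$ has no multiple points. This divisor then contains a nonspecial divisor of degree equal to the genus, that is, the zero divisor of some $\theta(c_\rho-\mathcal A(Q))$. With the Abel map $\mathcal A$ and with $\Omega,V$ defined on that component as before, the functions
$$
\rho(Q)\,\frac{\theta(c_\rho+\tau V-\mathcal A(Q))}{\theta(c_\rho-\mathcal A(Q))}\exp\Bigl(-\tau\int^Q\Omega\Bigr)
$$
form a basis of $\mathcal B_\tau$ for small $\tau$. In genus zero we put $\theta=1$.

Expand $f$ in this basis. Through \eqref{trace}, the properties that determine $\Psi$ become conditions on finitely many Laurent coefficients. They form a finite linear system with a unique solution, and its coefficients are polynomials in the functions listed in the theorem. Cramer's rule gives $f$, and the expansion of $\cL=\Xi\cL_0\Xi^{-1}$ at $z=\infty$ gives $E,X,Z$. The formulas extend to all real $\tau$ by analyticity. \eop

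For the top with $n=3$, let $K$ and $G$ be the integrals used in [6], and put $p^2=a^2+b^2$, $r^2=a^2-b^2$. Expansion of the determinant gives
$$
\det(\nu-\cL)=\nu\Bigl[\Bigl(\nu^2-z+H-\frac{p^2}{2z}\Bigr)^2-\Bigl(K+\frac{2G-p^2H}{z}+\frac{r^4}{4z^2}\Bigr)\Bigr].
$$
On the zero level of $F=(2G-p^2H)^2-r^4K$, the second parenthesis is a perfect square, so every component of the curve has genus at most one. By Theorem 7, elliptic theta functions and elementary functions therefore suffice for every motion on the level $F=0$, whereas the solution in [6] covers the set $N$ of critical points of $F$ on this level.

\vspace{4mm}
R E F E R E N C E S
\vspace{2mm}

1.~\textit{S.\,Kowalevski}, Acta Math. {\bf 12}, 177--232 (1889).

2.~\textit{O.\,I.\,Bogoyavlenskii}, Dokl. Akad. Nauk SSSR {\bf 275}, 1359--1363 (1984).

3.~\textit{A.\,G.\,Reyman and M.\,A.\,Semenov-Tian-Shansky}, Lett. Math. Phys. {\bf 14}, 55--61 (1987).

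4.~\textit{A.\,I.\,Bobenko, A.\,G.\,Reyman, and M.\,A.\,Semenov-Tian-Shansky}, Commun. Math. Phys. {\bf 122}, 321--354 (1989).

5.~\textit{M.\,P.\,Kharlamov}, Mekh. Tverd. Tela, No. 32, 32--38 (2002).

6.~\textit{M.\,P.\,Kharlamov and A.\,Yu.\,Savushkin}, Dokl. Math. {\bf 71} (2), 298--299 (2005).

7.~\textit{M.\,P.\,Kharlamov}, Regul. Chaotic Dyn. {\bf 12} (3), 267--280 (2007); arXiv:0803.1024.

8.~\textit{M.\,P.\,Kharlamov}, Regul. Chaotic Dyn. {\bf 19} (2), 226--244 (2014); arXiv:1312.7244.

9.~\textit{N.\,Hitchin}, Q. J. Math. {\bf 58}, 319--344 (2007); arXiv:math/0611524.

10.~\textit{B.\,A.\,Dubrovin}, Russian Math. Surveys {\bf 36} (2), 11--92 (1981).

11.~\textit{A.\,G.\,Reyman and M.\,A.\,Semenov-Tian-Shansky}, Invent. Math. {\bf 54}, 81--100 (1979); {\bf 63}, 423--432 (1981).

\end{document}
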